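\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}
\renewcommand{\d}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The weighted Kobayashi--Hitchin correspondence]{The weighted Kobayashi--Hitchin correspondence for singular metrics and degenerate weights}
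\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hallam and Lahdili characterised the vector bundles carrying a weighted Hermite--Einstein metric, for a smooth K\"ahler form and a strictly positive weight. We prove the correspondence, together with uniqueness, for every invariant closed positive current that is a K\"ahler form on a Zariski open set and has a moment map there. This covers reflexive sheaves on normal K\"ahler spaces, as well as arbitrary big classes. The latter case appears to be new even without a weight. For smooth K\"ahler forms we also allow the weight to vanish. Both results come from a correspondence on parabolic manifolds that assumes only integrability of the mean curvature, and uses no global Sobolev or mean value inequality.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Donaldson and Uhlenbeck--Yau \cite{Don85,UY86}, slope polystability is the exact condition under which a holomorphic bundle on a compact K\"ahler manifold has a Hermite--Einstein metric. Hallam and Lahdili \cite{HL24} found a version of this theorem in the presence of a torus action and a weight function on the moment polytope. Their equation is the one suited to K\"ahler--Ricci solitons and Sasaki geometry. They assume that the K\"ahler form is smooth, the sheaf is locally free, and the weight is strictly positive. We show that each of these assumptions can be relaxed.

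We first describe the equation. Let a compact torus $\T$ act holomorphically on a compact connected K\"ahler manifold $X$ of dimension $n$, and let $E$ be an equivariant holomorphic vector bundle on $X$. Let $\omega$ be an invariant closed positive $(1,1)$-current which is a smooth K\"ahler form on $U=X\setminus D$, where $D$ is an invariant proper analytic subset. Let $\mu:U\to\tor^*$ be a moment map for $\omega$, and let $v\in C^\infty(\tor^*)$. We consider two situations:
\begin{itemize}
\item[(A)] $v$ is positive;
\item[(B)] $D=\emptyset$, the action is effective, $v\geq0$ on the polytope $P=\mu(X)$, and $\{p\in P:v(p)>0\}$ is non-empty and connected.
\end{itemize}
In both, put $M=\{x\in U:v(\mu(x))>0\}$. An invariant metric $h$ on $E|_M$ is \emph{$v$-weighted Hermite--Einstein} if
\[
K(h):=\frac{i}{2\pi}\big(v(\mu)\Lambda_\omega F_h+\langle\Phi_h,dv(\mu)\rangle\big)=c\,\Id_E
\]
for a constant $c$, where $\Phi_h$ is the moment map of the curvature $F_h$.

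Since $M$ need not be compact, a growth condition is required. Let $h_0$ be a smooth invariant metric on $E$ over $X$. We call $h$ \emph{tame} if the sets $\{|\log(h_0^{-1}h)|\geq k\}$ have weighted capacity $o(1/k)$; see Definitions \ref{def:small} and \ref{def:tame}. Metrics at bounded distance from $h_0$ are tame, and $o(1/k)$ cannot be replaced by $O(1/k)$ in what follows. Weighted slopes are defined by non-pluripolar intersection numbers on modifications of $X$ (Sections \ref{sec:int} and \ref{sec:stab}). For smooth $\omega$ they are the slopes of \cite{HL24}.

\begin{thm}\label{thm:main}
In either situation \textup{(A)} or \textup{(B)}, the bundle $E|_M$ has a tame $v$-weighted Hermite--Einstein metric if and only if $E$ is $v$-polystable. All such metrics have the same Chern connection, and if $E$ is $v$-stable they are constant multiples of one another.
\end{thm}

The theorem of \cite{HL24} is the case $D=\emptyset$, $v>0$. In (A), nothing is assumed about the behaviour of $\omega$ near $D$. Its class need not be nef, its potential need not be bounded, and its volume form need not satisfy any estimate. We single out two consequences.

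\begin{cor}\label{cor:normal}
Let $\T$ act holomorphically on a compact connected normal K\"ahler space $Y$, let $\omega_Y$ be an invariant K\"ahler form with a moment map, and let $\E$ be an equivariant reflexive sheaf. Let $\omega=\omega_Y+dd^c\varphi$ be a positive current with $\varphi$ invariant and bounded. Suppose $\omega$ is K\"ahler on an invariant Zariski open set $U\subset Y_{\rm reg}$ where $\E$ is locally free. For $v>0$, the bundle $\E|_U$ has a tame $v$-weighted Hermite--Einstein metric if and only if $\E$ is a direct sum of $v$-stable reflexive sheaves of equal slope. The slopes do not depend on $\varphi$.
\end{cor}

\begin{cor}\label{cor:big}
Every big class $\alpha$ on $X$ contains currents with minimal singularities that are K\"ahler forms on the ample locus. For any such current, $E$ has a tame Hermite--Einstein metric if and only if it is polystable for the degree $c_1(\,\cdot\,)\cdot\langle\alpha^{n-1}\rangle$. If $\alpha$ lifts to an equivariant class and $v>0$, the current may be chosen invariant, and the existence of a tame $v$-weighted Hermite--Einstein metric depends only on $E$, $v$ and the equivariant class.
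\end{cor}

Without weights, the correspondence is due to Bando--Siu \cite{BS94} for reflexive sheaves and to Chen \cite{Che22} on normal varieties; see also \cite{CGNPPW}. The most general result we know for singular metrics is that of Jinnouchi \cite{Jin26}. It treats nef and big classes, and through them big classes with a bimeromorphic Zariski decomposition (see also \cite{Jin25}). His currents must be \emph{adapted}: they have a polynomial lower bound, and are limits of K\"ahler forms with volume densities bounded in some $L^p$, $p>1$. Theorem \ref{thm:main} needs neither nefness nor adaptedness. On the other hand, the metrics in these works have square-integrable curvature, which we do not prove in our generality. In the weighted setting, Hisamoto--Iwai \cite{HI26} have extended slope stability and the Bogomolov--Gieseker inequality to torsion-free sheaves on projective manifolds, the inequality for exponential weights being obtained by approximation with polynomial ones. We know of no earlier weighted correspondence for singular sheaves, singular metrics or weights with zeros.

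The analytic core of the paper is the following result, whose terms are defined in Sections \ref{sec:eq} and \ref{sec:stab}.

\begin{thm}\label{thm:parabolic}
Let $M$ be a parabolic weighted K\"ahler manifold, and let $(E,h_0)$ be an equivariant Hermitian holomorphic bundle with $K(h_0)\in L^1$. Let $w$ be a smooth invariant integrable function with $\int_Mw\,\omega^n/n!=1$. There is a metric $h$, tame with respect to $h_0$, with $K(h)=\mu_v(E)\,w\,\Id_E$ if and only if $(E,h_0)$ is $v$-polystable.
\end{thm}

The theorems of Simpson \cite{Sim88} and Mochizuki \cite{Moc20} on non-compact manifolds rest on a global mean value inequality, which we do not have for a general current or a degenerate weight. We keep Mochizuki's exhaustion by Dirichlet problems and Simpson's way of extracting a destabilising subsheaf from the regularity theorem of Uhlenbeck--Yau. The new point is to compare the solutions with a Green potential that is allowed to be unbounded, and to test the equation only against bounded functions of the solution. Such potentials grow slowly enough for Stokes' theorem to hold, and this gives the converse and uniqueness. Our growth condition is modelled on the truncation estimates for scalar elliptic equations with $L^1$ data \cite{BBGGPV}.

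\subsection*{Outline}
Section \ref{sec:eq} introduces the equation and tame metrics. In Section \ref{sec:ex} we treat line bundles, derive the local theory from a fibration construction, and check that (A) and (B) give parabolic manifolds. Section \ref{sec:int} defines weighted degrees for currents. In Section \ref{sec:stab} we compare stability on $M$ and on $X$, and show that existence implies polystability. Uniqueness is proved in Section \ref{sec:uniq}, and existence in Section \ref{sec:KH}.

\section{The weighted Hermite--Einstein equation}\label{sec:eq}

\subsection{Background}
A \emph{weighted K\"ahler manifold} is a connected K\"ahler manifold $(M,\omega)$, not necessarily complete, with a holomorphic isometric $\T$-action, a moment map $\mu$, and a function $v\in C^\infty(\tor^*)$ such that $v(\mu)>0$. We use the conventions $d\mu^\xi=-\iota_\xi\omega$, $dd^c=\frac{i}{2\pi}\d\db$ and $\omega^{[k]}=\omega^k/k!$. We often write $v$ for $v(\mu)$, and functions are integrated against $\omega^{[n]}$. Bundles, subsheaves, metrics, domains and functions are $\T$-invariant unless their construction shows otherwise.

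Let $E$ have rank $r$. For a metric $h$, put $\Phi_h^\xi=\nabla^h_\xi-\mathcal L_\xi$, where $\mathcal L$ is the infinitesimal action on sections. The endomorphism $K(h)$ of the introduction is $h$-self-adjoint. Write a second metric as $h=h_0f$, meaning $h=h_0(f\cdot,\cdot)$, and put $\gamma=f^{-1}\d_0f$. Then $F_h-F_{h_0}=\db\gamma$ and $\Phi_h^\xi-\Phi_{h_0}^\xi=\gamma(\xi)$. Since
\begin{equation}\label{eq:contract}
d\mu^\xi\wedge\beta\wedge\omega^{[n-1]}=\beta(\xi)\,\omega^{[n]}
\end{equation}
for every $1$-form $\beta$, we obtain, as in \cite[Section 9]{HL24},
\begin{equation}\label{eq:change}
K(h)-K(h_0)=\tfrac{i}{2\pi}\Lambda_\omega\db(v\gamma).
\end{equation}
For endomorphism-valued $(1,0)$-forms we normalise norms by $|a|^2=|a^*|^2=\frac{i}{2\pi}\Lambda_\omega\tr(a\wedge a^*)$. For real functions set
\[
\Delta_va=\tfrac{i}{2\pi}\Lambda_\omega\db(v\,\d a)=\tfrac1{4\pi}d^*(v\,da),\qquad \D(a)=\int_Mv|\d a|^2 .
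\]
Thus $K(e^ah)=K(h)+(\Delta_va)\Id$. From \eqref{eq:change},
\[
\Delta_v\tr f=\tr\big(f(K(h)-K(h_0))\big)-v|f^{-1/2}\d_0f|^2 .
\]
As $|\d\tr f|^2\leq(\tr f)|f^{-1/2}\d_0f|^2$, it follows that
\begin{equation}\label{eq:sub}
\Delta_v\log(1+\tr f)\leq\frac{\tr\big(f(K(h)-K(h_0))\big)}{1+\tr f}-\frac{v|f^{-1/2}\d_0f|^2}{(1+\tr f)^2}.
\end{equation}

A saturated coherent subsheaf $\F\subset E$ is a subbundle outside an analytic set of codimension at least two. There its $h$-orthogonal projection $\pi$ satisfies the Gauss--Codazzi formula
\begin{equation}\label{eq:GC}
\tr K(h|_\F)=\tr(\pi K(h))-v|\db\pi|^2,
\end{equation}
because the moment map of $h|_\F$ is $\pi\Phi_h\pi$. Conversely, the regularity theorem of Uhlenbeck--Yau \cite{UY86}, which is local, says that a section $\pi\in W^{1,2}_{\rm loc}$ with $\pi=\pi^*=\pi^2$ and $(\Id-\pi)\db\pi=0$ is almost everywhere the projection onto a unique saturated coherent subsheaf. This subsheaf is invariant if $\pi$ is.

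\subsection{Small functions}
A \emph{cut-off sequence} is a sequence of compactly supported Lipschitz functions $\chi_k:M\to[0,1]$ such that each compact set lies in $\{\chi_k=1\}$ for all large $k$.

\begin{defn}\label{def:small}
The weighted manifold $M$ is \emph{parabolic} if it has a cut-off sequence with $\D(\chi_k)\to0$. A continuous function $u$ is \emph{small} if there is a cut-off sequence with
\[
|u|\leq k\ \text{ on }\operatorname{supp}\chi_k,\qquad k\,\D(\chi_k)\to0 .
\]
\end{defn}

\begin{lemma}\label{lem:small}
Let $M$ be parabolic.
\begin{enumerate}
\item If $u\geq0$ is locally Lipschitz and $\D(\min(u,k))=o(k)$, then $u$ is small.
\item If $u_1,u_2$ are small and $u$ is continuous with $|u|\leq C(1+|u_1|+|u_2|)$, then $u$ is small. In particular bounded continuous functions are small.
\item If $Z$ is a proper analytic subset, then $M\setminus Z$ is parabolic, and small functions on $M$ restrict to small functions on $M\setminus Z$.
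\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a cut-off sequence with $\D(\chi_k')\leq k^{-2}$ and set $\chi_k=\chi_k'\min(1,(2-2u/k)_+)$. Then $\D(\chi_k)\leq2k^{-2}+8k^{-2}\D(\min(u,k))$. For (2), multiply the cut-offs of $u_1$ and $u_2$ having index $\lfloor k/3C\rfloor$. For (3), recall that $Z$ has locally finite $(2n-2)$-dimensional measure, hence zero capacity. So $\chi_k$ can be multiplied by a function which vanishes near $Z\cap\operatorname{supp}\chi_k$, equals $1$ outside the $1/k$-neighbourhood of $Z$, and has energy at most $k^{-2}$ on $\operatorname{supp}\chi_k$.
\end{proof}

The next lemma shows that smallness is the right condition for Stokes' theorem.

\begin{lemma}\label{lem:stokes}
Let $M$ be parabolic, let $a$ be a smooth function, and put $g=\Delta_va$.
\begin{enumerate}
\item If $a$ is small and $g_+\in L^1$, then $g\in L^1$ and $\int g=0$.
\item If $a\geq0$, $g\in L^1$ and $\int g=0$, then $a$ is small.
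\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\chi_k$ be the cut-offs of $a$, and put $I_k=\int v\chi_k^2|\d a|^2$. Test the equation against $\chi_k^2(a+k)$, noting that $0\leq a+k\leq2k$ on the support. This gives
\[
I_k\leq2k\|g_+\|_{L^1}+4k\,I_k^{1/2}\D(\chi_k)^{1/2},
\]
so $I_k=O(k)$. Testing against $\chi_k^2$ now gives $|\int\chi_k^2g|\leq2I_k^{1/2}\D(\chi_k)^{1/2}\to0$. By Fatou's lemma $g_-\in L^1$, and by dominated convergence $\int g=0$.

(2) Fix $k$, take cut-offs with $\D(\chi_j)\to0$, and put $J_j=\int_{\{a<k\}}v\chi_j^2|\d a|^2$. Testing against $\chi_j^2(k-a)_+$ gives
\[
J_j\leq-\int\chi_j^2(k-a)_+\,g+2k\,J_j^{1/2}\D(\chi_j)^{1/2}.
\]
So $J_j$ is bounded, and in the limit $\D(\min(a,k))\leq-\int(k-a)_+g=\int\min(a,k)\,g$. The right side is $o(k)$ by dominated convergence, and Lemma \ref{lem:small}(1) applies.
\end{proof}

\subsection{Definition of the equation}
Let $d(h_0,h)=|\log(h_0^{-1}h)|$ be the pointwise distance in the symmetric space of Hermitian forms.

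\begin{defn}\label{def:tame}
On a parabolic manifold, $h$ is \emph{tame} with respect to $h_0$ if $d(h_0,h)$ is small.
\end{defn}

By Lemma \ref{lem:small}(2) this is an equivalence relation. In the setting of Theorem \ref{thm:main}, $h_0$ is the restriction of a smooth metric on $X$, and its choice does not matter. We study the equation
\begin{equation}\label{eq:HE}
K(h)=c\,w\,\Id_E,
\end{equation}
where $w$ is a fixed smooth integrable function with $\int w=1$. For Theorem \ref{thm:main} we take $w$ constant. Taking $w$ to be a function of $\mu$ gives the $(v,w)$-weighted equation of \cite{HL24}.

\section{Examples}\label{sec:ex}

\subsection{Line bundles}
For line bundles, \eqref{eq:HE} is a Poisson equation. Suppose $M$ is parabolic and non-compact. Using regular values of a proper function, fix a compact domain $B$ and an exhaustion $B\subset M_1\Subset M_2\Subset\cdots$ by connected domains, all with non-empty smooth boundary.

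\begin{lemma}\label{lem:green}
Let $g\geq0$ be smooth and integrable. There is a small, locally Lipschitz function $G\geq0$ which vanishes on $B$, is smooth on $M\setminus B$, and satisfies $\Delta_vG=g$ there.
\end{lemma}

\begin{proof}
Let $G_j$ solve $\Delta_vG_j=g$ on $M_j\setminus B$ with zero boundary values, and extend it by zero. The $G_j$ are non-negative and increase with $j$, and
\begin{equation}\label{eq:trunc}
\D(\min(G_j,k))=\int g\min(G_j,k)\leq k\|g\|_{L^1}.
\end{equation}
The Poincar\'e inequality on $M_i$, for functions vanishing on $B$, gives $\vol(M_i\cap\{G_j\geq k\})\leq C_i/k$. So $G=\lim G_j$ is finite almost everywhere. Apply Harnack's theorem to the $\Delta_v$-harmonic functions $G_j-G_i$ on $M_i\setminus B$. With the maximum principle and boundary regularity, it shows that the convergence is locally smooth up to $\d B$. By \eqref{eq:trunc}, $\D(\min(G,k))\leq\int g\min(G,k)=o(k)$, so $G$ is small.
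\end{proof}

\begin{prop}\label{prop:poisson}
Let $M$ be parabolic, and let $g$ be smooth and integrable with $\int g=0$. Then $\Delta_va=g$ has a smooth small solution.
\end{prop}

\begin{proof}
The compact case is standard. Otherwise write $g=g_1-g_2$ with $g_i\geq0$ smooth and integrable, and let $G_1,G_2$ be given by Lemma \ref{lem:green}. Put $a_1=\zeta(G_1-G_2)$, where $\zeta$ is smooth, vanishes near $B$, and equals $1$ outside a compact set. Then $g_0=g-\Delta_va_1$ has compact support, and $\int g_0=0$ by Lemma \ref{lem:stokes}(1). By the Poincar\'e inequality on the $M_i$, functions of finite energy modulo constants form a Hilbert space on which $b\mapsto\int bg_0$ is bounded. So $\Delta_va_0=g_0$ has a solution of finite energy. It is smooth, and it is small by Lemma \ref{lem:small}(1) applied to $|a_0|$. Take $a=a_0+a_1$.
\end{proof}

\subsection{Arbitrary weights and fibrations}
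In \cite[Section 3.6]{HL24}, following \cite{AJL}, certain polynomial weights are related to the unweighted equation on a K\"ahler fibration. If the metric on the fibration is only asked to be Hermitian, the same construction reaches every weight. This provides the local theory.

\begin{prop}\label{prop:local}
Let $g$ be a smooth function on a weighted K\"ahler manifold, and let $\Omega$ be a relatively compact domain with non-empty smooth boundary.
\begin{enumerate}
\item For each metric $h_0$ there is a metric $h$, smooth on $\overline\Omega$, with $K(h)=g\,\Id$ in $\Omega$ and $h=h_0$ on $\d\Omega$.
\item A sequence of solutions of $K(h)=g\,\Id$ in $\Omega$, at uniformly bounded distance from $h_0$, has a subsequence converging in $C^\infty_{\rm loc}(\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
After a conformal change solving a linear Dirichlet problem, we may assume $g=0$. Write $\T=(S^1)^\ell$, with generators $\xi_1,\dots,\xi_\ell$. A product of Hopf fibrations induces a principal $\T$-bundle $Q\to(\PP^1)^{2\ell}$ with a connection $\eta$ of curvature
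\[
d\eta=\sum_a(\sigma_a^+-\sigma_a^-)\otimes\xi_a,
\]
where the $\sigma_a^\pm$ are round area forms on the $2\ell$ factors. The group $SU(2)^{2\ell}$ acts on $Q$ preserving $\eta$. Put $N=Q\times_\T M$ and $E_N=Q\times_\T E$.

The connection splits $TN$ into vertical and horizontal parts. The sum of the two complex structures is integrable, because $d\eta$ has type $(1,1)$ and $\T$ acts holomorphically. Likewise $E_N$ is holomorphic. A metric $h$ induces a metric $h_N$, whose Chern connection is induced by $\nabla^h+\langle\Phi_h,\eta\rangle$. As computed in \cite[Section 3.6]{HL24}, its curvature has vertical part $F_h$, horizontal part $\langle\Phi_h,d\eta\rangle$, and no mixed part.

Choose positive smooth functions $b_a^\pm$ on $M$ with $b_a^+-b_a^-=(\d_a\log v)(\mu)$. Let $\omega_N$ be the Hermitian form equal to $\omega$ vertically and to $\sum_a(\sigma_a^+/b_a^++\sigma_a^-/b_a^-)$ horizontally, the two parts being orthogonal. Then
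\[
\tfrac{i}{2\pi}\Lambda_{\omega_N}F_{h_N}=K(h)/v(\mu).
\]

On a compact Hermitian manifold with non-empty smooth boundary, the equation $\Lambda F=0$ has a unique smooth solution with given smooth boundary values. This is due to Donaldson \cite{Don92} in the K\"ahler case and to Zhang \cite{Zha05} in general. Apply it to $Q\times_\T\overline\Omega$ with boundary values $(h_0)_N$. By uniqueness the solution is invariant under $SU(2)^{2\ell}\times\T$, so it has the form $h_N$. This proves (1).

For (2) we use the usual Calabi-type estimate. In a coordinate ball of $N$ and a holomorphic frame, let $H$ be the matrix of $h_N$. Put $\gamma_j=H^{-1}\d_jH$, $D_j=\d_j+[\gamma_j,\cdot\,]$ and $L=g^{j\bar k}\d_j\d_{\bar k}$, where $g_{j\bar k}$ denotes the metric $\omega_N$. The equation reads $g^{j\bar k}\d_{\bar k}\gamma_j=0$, and $D_j\gamma_l=\d_l\gamma_j$ holds identically. Hence
\[
g^{j\bar k}D_j\d_{\bar k}\gamma_l=g^{j\bar k}\d_{\bar k}D_j\gamma_l=-(\d_lg^{j\bar k})\,\d_{\bar k}\gamma_j .
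\]
With $S=\sum_l|\gamma_l|_H^2$ and $R=\sum_l(|D\gamma_l|_H^2+|\db\gamma_l|_H^2)$, this gives $LS\geq R/2-CS$, while $|dS|\leq C\sqrt{RS}$. So $L(\zeta^2S)\geq-CS$ for a smooth cut-off $\zeta$. Moreover $LH=g^{j\bar k}(\d_{\bar k}H)H^{-1}\d_jH$, so $L\tr H\geq S/C$ when $H$ and $H^{-1}$ are bounded. For large $A$, the maximum principle applies to $\zeta^2S+A\tr H$ and bounds $S$ in the interior. Now $LH$ is bounded, and elliptic regularity bounds all higher derivatives.
\end{proof}

\subsection{Singular K\"ahler metrics}\label{sec:currents}
Consider situation (A), and fix an invariant K\"ahler form $\omega_X$ on $X$. Write $\omega=\theta+dd^c\varphi$, with $\theta$ smooth and $\varphi$ quasi-plurisubharmonic, both invariant. The function $\mu_\theta^\xi=\mu^\xi-d^c\varphi(\xi)$ satisfies $d\mu_\theta^\xi=-\iota_\xi\theta$ on $U$. Since $D$ does not disconnect $X$ locally, it extends smoothly to $X$. Fix also a quasi-plurisubharmonic $\rho\leq0$, smooth on $U$ and tending to $-\infty$ along $D$, with $dd^c\rho\geq-\omega_X$.

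\begin{lemma}\label{lem:A}
In situation \textup{(A)}, $\mu$ is bounded, $M=U$ is parabolic and of finite volume, and $K(h_0)\in L^1$ for each smooth metric $h_0$ on a bundle over $X$.
\end{lemma}

\begin{proof}
The flow of $-J\xi$ is complete and preserves $U$. Along it, $\frac{d}{dt}\mu^\xi=\omega(\xi,J\xi)\geq0$ and $\frac{d}{dt}\varphi=4\pi(\mu^\xi-\mu_\theta^\xi)$. As $\varphi$ is bounded above, $\mu^\xi\leq\max_X\mu_\theta^\xi$ for every $\xi$. So $\mu$ is bounded, and $v(\mu)$ lies between two positive constants.

Non-pluripolar products have finite mass \cite[Proposition 1.6]{BEGZ}, so $\int_U\omega^k\wedge\omega_X^{n-k}<\infty$ for all $k$. The integrability of $K(h_0)$ follows, since $|K(h_0)|\,\omega^n\leq C(\omega_X\wedge\omega^{n-1}+\omega^n)$. Finally,
\[
\int_{\{\rho>-k\}}d\rho\wedge d^c\rho\wedge\omega^{n-1}=-\int_U(\rho+k)_+\,dd^c\rho\wedge\omega^{n-1}\leq k\int_U\omega_X\wedge\omega^{n-1}.
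\]
Thus $\chi_k=\min(1,(2+2\rho/k)_+)$ has $\D(\chi_k)=O(1/k)$.
\end{proof}

\begin{rem}
Take $X=\PP^1$ with the Fubini--Study form, $U=\C$, $v=1$ and $E=\OO\oplus\OO(1)$. In the standard trivialisation over $U$, the metric $(1+|z|^2)^{-1/2}\Id$ is Hermite--Einstein, although $E$ is unstable. Its distance from $h_0$ grows like $\log|z|$, so it has cut-offs with $k\D(\chi_k)=O(1)$. The rate in Definition \ref{def:small} is therefore sharp.
\end{rem}

\subsection{Weights with zeros}
Situation (B) includes the polynomial weights $\prod(c_\alpha+\langle\mu,p_\alpha\rangle)^{n_\alpha}$ when some factors vanish on faces of $P$. It also includes bump functions supported in an arbitrarily small ball.

\begin{lemma}\label{lem:B}
In situation \textup{(B)}, $M$ is connected and parabolic.
\end{lemma}

\begin{proof}
The map $\mu:X\to P$ is closed and has connected fibres \cite{Ati82}, so $M$ is connected. The function $V=v(\mu)$ is smooth and non-negative on the compact manifold $X$, so $|dV|^2\leq CV$. Hence $\chi_k=\min(1,(kV-1)_+)$ satisfies $\D(\chi_k)\leq C\vol\{0<V<2/k\}\to0$.
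\end{proof}

\subsection{Big classes}

\begin{lemma}\label{lem:big}
A big class $\{\theta\}$ contains an invariant current with minimal singularities which is a K\"ahler form on the ample locus $U$.
\end{lemma}

\begin{proof}
Let $V_\theta$ be the largest non-positive $\theta$-psh function. By \cite[Theorem 3.17]{Bou04} there is a K\"ahler current $\theta+dd^c\psi$, with $\psi\leq0$, having analytic singularities exactly along $X\setminus U$. By Demailly's regularisation \cite{Dem92}, $(1-\epsilon)V_\theta+\epsilon\psi$ is a decreasing limit of $\theta$-psh functions $u_m$ that are continuous on $U$. We have $(1-\epsilon)V_\theta+\epsilon\psi\leq u_m\leq V_\theta+o(1)$, so $V_\theta$ is continuous on $U$.

The function $\log(e^{V_\theta}+e^\psi)$ is therefore continuous and strictly $\theta$-psh on $U$, and it differs from $V_\theta$ by at most $\log2$. By Richberg's theorem \cite{Ric68} it lies within distance $1$ of a smooth strictly $\theta$-psh function on $U$. The latter extends to a $\theta$-psh function on $X$ with minimal singularities. Average it over $\T$.
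\end{proof}

\section{Equivariant intersections}\label{sec:int}

We work in situation (A) or (B). A \emph{model} is an equivariant modification $p:X'\to X$ with $X'$ a compact K\"ahler manifold; we use the same letters for forms and their pull-backs. Let $L$ be an equivariant line bundle on a model, with a smooth metric $h_L$. Put $c_L=\frac{i}{2\pi}F_{h_L}$ and $m_L=\frac{i}{2\pi}\Phi_{h_L}$, and define
\begin{equation}\label{eq:deg}
\deg_vL=\int\Big(v(\mu)\,c_L\wedge\omega^{[n-1]}+\langle m_L,dv(\mu)\rangle\,\omega^{[n]}\Big).
\end{equation}
The integral is over the part of $U$ above which $p$ is an isomorphism. It converges, by Lemma \ref{lem:A} on $X'$ in case (A) and trivially in case (B). In case (B) the integrand vanishes almost everywhere outside $M$, because $dv=0$ at the zeros of $v$ in the interior of $P$ and $\mu^{-1}(\d P)$ is a null set. So in both cases $\deg_vL=\int_MK(h_L)$, and by Lemma \ref{lem:stokes}(1) this does not depend on $h_L$.

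For $v=1$, the degree is $c_1(L)\cdot\{\langle\omega^{n-1}\rangle\}/(n-1)!$. For smooth $\omega$, it is the intersection number $(c_1(L)_\T\cdot v(\alpha_\T))$ of \cite[Section 4]{HL24}, where $\alpha_\T=[\omega+\mu]$. In general it depends only on the equivariant class and the singularity type, as we now show.

\begin{prop}\label{prop:type}
For $i=0,1$ let $\omega_i=\theta+dd^c\varphi_i$ and $\mu_i^\xi=\mu_\theta^\xi+d^c\varphi_i(\xi)$. Suppose each $\omega_i$ is either a current as in \textup{(A)} or a smooth form on $X$. If $a=\varphi_1-\varphi_0$ is bounded, then \eqref{eq:deg} has the same value for $(\omega_0,\mu_0)$ and $(\omega_1,\mu_1)$.
\end{prop}

\begin{proof}
We may take $X'=X$ and assume that both $\omega_i$ are smooth on $U$. Let $(\omega_t,\mu_t)$ be the affine interpolation, let $\Xi_t$ be the integrand of \eqref{eq:deg}, and put
\[
\Theta_t=v(\mu_t)\,c_L\wedge\omega_t^{[n-2]}+\langle m_L,dv(\mu_t)\rangle\,\omega_t^{[n-1]} .
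\]
Denote derivatives of $v$ at $\mu_t$ by subscripts. The moment map equations give
\[
d\Theta_t=-\sum_bv_b\,\iota_{\xi_b}\big(c_L\wedge\omega_t^{[n-1]}\big)-\sum_{b,e}m_L^{\xi_e}v_{be}\,\iota_{\xi_b}\omega_t^{[n]} .
\]
For a form $\Xi$ of top degree, $-\iota_\xi\Xi\wedge d^ca=d^ca(\xi)\,\Xi$. Therefore $\frac{d}{dt}\Xi_t=d(d^ca\wedge\Theta_t)$.

Let $\hat\omega=\omega_0+\omega_1+A\omega_X$ with $A$ large. The $\mu_t$ are bounded, so $\Xi_t$, $\Theta_t$ and $dd^ca$ are bounded in the metric $\hat\omega$. The proof of Lemma \ref{lem:A} shows that $(U,\hat\omega)$ has finite volume and has cut-offs with $\|d\chi_k\|_{L^2(\hat\omega)}\to0$. Integrating $\chi_k^2\,a\,dd^ca\wedge\hat\omega^{n-1}$ by parts shows that $da\in L^2(\hat\omega)$. Hence
\[
\Big|\int\chi_k(\Xi_1-\Xi_0)\Big|\leq C\,\|d\chi_k\|_{L^2(\hat\omega)}\|da\|_{L^2(\hat\omega)}\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:divisor}
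Suppose $\omega=\theta+dd^c\varphi$ with $\varphi$ bounded. For an invariant effective divisor $Z$ on a model, with the natural action on $\OO(Z)$,
\[
\deg_v\OO(Z)=\int_Zv(\mu_\theta)\,\theta^{[n-1]} .
\]
In particular, exceptional divisors have degree zero.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:type} we may compute with $\theta$; in case (B) simply take $\theta=\omega$. Let $a=\log|s_Z|^2$, where $s_Z$ is the canonical section. Then $c_L=[Z]-dd^ca$ and $m_L^\xi=-d^ca(\xi)$. Integrate by parts. By \eqref{eq:contract}, which holds for any closed form with a moment map, the two terms involving $a$ cancel.
\end{proof}

\begin{rem}
If an effective divisor $Z\subset D$ has $\deg_v\OO(Z)=0$, then $\log|s_Z|$ is small by Lemma \ref{lem:stokes}(2). So $h$ is tame whenever $h$ and $h^{-1}$ have poles of finite order along $Z$ and are otherwise bounded. For $v=1$ and minimal singularities in a nef and big class, this applies to every divisor in the non-K\"ahler locus \cite{CT15}.
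\end{rem}

\section{Stability}\label{sec:stab}

\subsection{Weighted slope stability}
First let $M$ be any parabolic weighted manifold, and suppose $K(h_0)\in L^1$. Following Simpson \cite{Sim88}, we give a non-zero saturated subsheaf $\F\subset E$ the degree and slope
\[
\deg_v(\F,h_0)=\int\tr K(h_0|_\F)\in[-\infty,\infty),\qquad\mu_v(\F)=\frac{\deg_v(\F,h_0)}{\rk\F}.
\]
By \eqref{eq:GC}, the degree is finite exactly when $\int v|\db\pi|^2<\infty$.

Now consider situation (A) or (B), and a saturated subsheaf $\F\subset E$ on $X$. Resolve equivariantly the meromorphic section of the Grassmann bundle defined by $\F$. This gives a model on which $\F$ determines a subbundle $\F'\subset p^*E$. We set
\[
\deg_v\F=\deg_v\det\F',\qquad\mu_v(\F)=\deg_v\F/\rk\F .
\]
Computing \eqref{eq:deg} with the metric induced by $h_0$ gives
\begin{equation}\label{eq:agree}
\deg_v\F=\deg_v(\F|_M,h_0),
\end{equation}
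so the choice of model is immaterial. The following definition is used both on $M$ and on $X$.

\begin{defn}\label{def:stable}
A saturated subsheaf $\F\subset E$ is \emph{$v$-stable} if $\mu_v(\F_1)<\mu_v(\F)$ for every saturated $\F_1\subset\F$ with $0<\rk\F_1<\rk\F$. The bundle $E$ is \emph{$v$-polystable} if it has $v$-stable saturated subsheaves $\F_1,\dots,\F_m$ of slope $\mu_v(E)$ such that $\bigoplus\F_i\to E$ is generically an isomorphism.
\end{defn}

On $X$, this map can degenerate only along divisors of degree zero. If $\omega$ is smooth and K\"ahler and $v>0$, there are none, and Lemma \ref{lem:divisor} shows that we recover the notions of \cite{HL24}.

\begin{lemma}\label{lem:degree}
If $h$ is tame with respect to $h_0$, and $K(h)$ and $K(h_0)$ are integrable, then $\deg_v(\F,h)=\deg_v(\F,h_0)$ for every saturated $\F$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\deg_v(\F,h_0)$ is finite. Work on the parabolic manifold where $\F$ is a subbundle. The function $a=\log\det\big((h_0|_\F)^{-1}h|_\F\big)$ is small, since $|a|\leq r\,d(h_0,h)$. We have $\Delta_va=\tr K(h|_\F)-\tr K(h_0|_\F)$, whose positive part is integrable by \eqref{eq:GC}. Apply Lemma \ref{lem:stokes}(1).
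\end{proof}

Compare \cite[Section 4]{WZ24} for a statement of this kind under Simpson's hypotheses.

\subsection{Extension of subsheaves}

\begin{prop}\label{prop:extend}
In situation \textup{(A)} or \textup{(B)}, every saturated subsheaf $\F\subset E|_M$ of finite degree is the restriction of a unique saturated subsheaf of $E$ on $X$. Hence $E$ is $v$-stable, or $v$-polystable, if and only if $(E|_M,h_0)$ is.
\end{prop}

\begin{proof}
The second assertion follows from the first and \eqref{eq:agree}. Uniqueness holds because a saturated subsheaf on a connected manifold is determined by its restriction to any open set.

Let $q:\Gr\to X$ be the Grassmann bundle of $(\rk\F)$-planes in $E$, with tautological bundle $\mathcal S$. For large $A$, the form $\kappa=Aq^*\omega_X-c_1(\mathcal S,h_0)$ is K\"ahler. Let $\sigma$ be the meromorphic section defined by $\F$, and $\Gamma\subset q^{-1}(M)$ the closure of its image. By the Gauss--Codazzi formula,
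\begin{equation}\label{eq:kappa}
-C\omega_X\leq\sigma^*\kappa-\tfrac{i}{2\pi}\tr(\d_0\pi\wedge\db\pi)\leq C\omega_X .
\end{equation}
Suppose we have continued $\F$ to an open set $X^\circ$ whose complement has $(2n-1)$-dimensional measure zero, and that
\begin{equation}\label{eq:goal}
\int_{X^\circ}\sigma^*\kappa\wedge\omega_X^{n-1}<\infty .
\end{equation}
Then $\pi$ lies in $W^{1,2}(X^\circ,\omega_X)$, hence in $W^{1,2}(X)$, and the Uhlenbeck--Yau theorem gives the extension.

\emph{Situation} (A). Take $X^\circ=U$. Finiteness of the degree, \eqref{eq:kappa} and Lemma \ref{lem:A} give
\[
I:=\int_U\sigma^*\kappa\wedge\omega^{n-1}<\infty .
\]
To replace $\omega$ by $\omega_X$, we use the fact that $\varphi$ dominates the potential of a K\"ahler current, an observation of Darvas--Xia \cite{DX24}. Indeed $\int_U\omega^n>0$, so the class of $\omega$ is big. By \cite[Lemma 4.3]{DDL21}, positivity of the mass provides $b>1$ and a $\theta$-psh function $\psi_1$ with $\psi_1+(b-1)V_\theta\leq b\varphi$. Choose $\psi_2\leq V_\theta$ such that $\theta+dd^c\psi_2$ is a K\"ahler current. For small $\delta>0$, the function $\psi=b^{-1}\psi_1+(1-b^{-1})\psi_2+\delta\rho$ satisfies
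\[
\theta+dd^c\psi\geq\delta\omega_X,\qquad\psi\leq\varphi+\delta\rho .
\]

The function $\varphi_k=\max(\varphi,\psi+k)$ is $\theta$-psh, is locally bounded on $U$, and equals $\varphi$ outside a compact subset of $U$. Let $\tilde\Gamma$ be a resolution of $\Gamma$. It is proper over $U$, and $\kappa$ pulls back to a smooth closed semipositive form on it. By Stokes' theorem for Bedford--Taylor products,
\[
\int_{\tilde\Gamma}\kappa\wedge(\theta+dd^c\varphi_k)^{n-1}=I .
\]
These products are local in the plurifine topology \cite{BT87}. So on $\{\psi+k>\varphi\}$ the integrand is at least $\delta^{n-1}\kappa\wedge\omega_X^{n-1}$. These sets increase to a set of full measure, and \eqref{eq:goal} follows.

\emph{Situation} (B). Take $\omega_X=\omega$. Choose a regular value $p_0\in P$ of $\mu$ with $v(p_0)>0$, and put $\Sigma=\mu^{-1}(p_0)\subset M$ and $X^\circ=\T^\C\cdot\Sigma$. By \cite[Sections 6--7]{Kir84}, $X^\circ$ is open and its complement is a finite union of locally closed complex submanifolds of positive codimension. Moreover $(y,\xi)\mapsto\exp(J\xi)y$ is a diffeomorphism $\Sigma\times\tor\to X^\circ$.

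The analytic set $\Gamma$ is $\T$-invariant, so it is also preserved by the local flows of the fields $J\xi$. Therefore $\Gamma^\circ=\T^\C\cdot(\Gamma\cap q^{-1}(\Sigma))$ coincides with $\Gamma$ above a neighbourhood of $\Sigma$. Being $\T^\C$-invariant, it is analytic in $q^{-1}(X^\circ)$, and it continues $\F$ from that neighbourhood to $X^\circ$. It remains to show that $\Gamma^\circ$ has finite volume.

The action is locally free on $X^\circ$ and $\Sigma$ is compact. So there are finitely many polydiscs $S'\Subset S\subset X^\circ$ of dimension $n-\ell$, transverse to the orbits, such that the sets $\T^\C\cdot S'$ cover $X^\circ$. By invariance, $\Gamma_S=\Gamma^\circ\cap q^{-1}(S)$ has pure dimension $n-\ell$. The action on the compact K\"ahler manifold $(\Gr,\kappa)$ is Hamiltonian, so each of its generators has a zero. By Sommese's theorem \cite{Som75}, the action map then extends meromorphically to $(\PP^1)^\ell\times\Gr$. The graph of its restriction to $(\PP^1)^\ell\times\Gamma_S$ is an $n$-dimensional analytic set, proper over $S$, and so has finite volume over $S'$. The projections to $\Gr$ of these finitely many pieces cover $\Gamma^\circ$. This proves \eqref{eq:goal}. The resulting subsheaf on $X$ agrees with $\F$ near $\Sigma$, hence on the connected set $M$.
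\end{proof}

\subsection{Existence implies polystability}

\begin{prop}\label{prop:necessary}
In the setting of Theorem \ref{thm:parabolic}, suppose a tame metric $h$ solves \eqref{eq:HE}. Then $c=\mu_v(E)$, and $E$ is an $h$-orthogonal direct sum of $v$-stable subbundles of slope $\mu_v(E)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:degree} we may compute degrees with $h$. Then \eqref{eq:GC} gives
\[
\mu_v(\F)=c-\frac1{\rk\F}\int v|\db\pi|_h^2 .
\]
So $c=\mu_v(E)\geq\mu_v(\F)$. If equality holds, $\pi$ is holomorphic outside a set of codimension two. It extends by Hartogs' theorem and splits $E$ holomorphically and orthogonally. Take such a splitting with the largest possible number of summands. Each summand solves \eqref{eq:HE} and has slope $c$. It is stable, since otherwise it would split further.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

The Donaldson functional need not be finite on tame metrics, so we argue with \eqref{eq:sub} instead.

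\begin{thm}\label{thm:unique}
In the setting of Theorem \ref{thm:parabolic}, let $h$ and $h'=hf$ be tame solutions of \eqref{eq:HE}. Then $f$ is parallel, and $h$ and $h'$ have the same Chern connection. If $E$ is $v$-stable, $f$ is a constant scalar.
\end{thm}

\begin{proof}
Both solutions have $c=\mu_v(E)$. The function $a=\log(1+\tr f)$ is small, and \eqref{eq:sub}, with $h$ as the reference metric, gives
\[
\Delta_va\leq-v\,|f^{-1/2}\d_hf|^2/(1+\tr f)^2\leq0 .
\]
By Lemma \ref{lem:stokes}(1), $\Delta_va$ has integral zero, so $\d_hf=0$. As $f$ is self-adjoint, it is parallel. Its eigenbundles are holomorphic orthogonal summands of slope $\mu_v(E)$, so there is only one if $E$ is stable.
\end{proof}

\section{The weighted Kobayashi--Hitchin correspondence}\label{sec:KH}

The remaining step is the following.

\begin{thm}\label{thm:exist}
In the setting of Theorem \ref{thm:parabolic}, if $(E,h_0)$ is $v$-stable, then \eqref{eq:HE} has a tame solution.
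\end{thm}

\subsection{Set-up of the problem}
For compact $M$ this is \cite[Theorem 1.1]{HL24}, followed by a conformal change. So assume $M$ is non-compact, and take $B$ and $M_j$ as in Section \ref{sec:ex}. Put $c=\mu_v(E)$. By Proposition \ref{prop:poisson} there is a small $a$ with $\Delta_va=cw-\frac1r\tr K(h_0)$. Replacing $h_0$ by $e^ah_0$ changes neither tameness nor, by Lemma \ref{lem:degree}, any degree. We may therefore assume that
\[
K^0:=K(h_0)-c\,w\,\Id
\]
is trace-free and integrable. Choose a smooth integrable $g\geq|K^0|$, and let $G$ be the corresponding function from Lemma \ref{lem:green}. All norms below are taken with respect to $h_0$.

\subsection{The Dirichlet solutions}
By Proposition \ref{prop:local}(1), there are solutions $h_j=h_0e^{s_j}$ of \eqref{eq:HE} on $\overline{M_j}$ with $s_j=0$ on $\d M_j$. Taking the trace of \eqref{eq:change} gives $\Delta_v\tr s_j=0$, so $\tr s_j=0$. Put $t_j=\sup_B|s_j|$.

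\begin{lemma}\label{lem:bounds}
There is a constant $C_0$, independent of $j$, such that for $j\geq2$
\[
|s_j|\leq C_0(1+t_j+G)\ \text{ on }M_j,\qquad t_j\leq C_0\big(1+\|s_j\|_{L^1(M_1)}\big).
\]
\end{lemma}

\begin{proof}
Let $a_j=\log(1+\tr e^{s_j})$. Since $s_j$ is trace-free, $|s_j|/r\leq a_j\leq|s_j|+\log(1+r)$. By \eqref{eq:sub}, $\Delta_va_j\leq g$. The maximum principle for $a_j-G$ on $M_j\setminus B$ gives $a_j\leq G+t_j+\log(1+r)$, which implies the first estimate. The second is the local mean value inequality for subsolutions on the fixed pair $B\Subset M_1$.
\end{proof}

Suppose $t_j$ is bounded along a subsequence. By Proposition \ref{prop:local}(2), a further subsequence converges locally smoothly to a solution $h$ on $M$, and $d(h_0,h)\leq C(1+G)$. As $G$ is small, $h$ is tame. Theorem \ref{thm:exist} thus reduces to the next proposition.

\subsection{The limit as \texorpdfstring{$j\to\infty$}{j tends to infinity}}

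\begin{prop}\label{prop:destab}
If $t_j\to\infty$, then $(E,h_0)$ is not $v$-stable.
\end{prop}

\begin{proof}
We adapt the argument of \cite[Section 5]{Sim88}. Put $u_j=s_j/t_j$, extended by zero, and $R=2C_0$. The $u_j$ need not be uniformly bounded on $M$. However, by Lemma \ref{lem:bounds}, on any given compact set we have $|u_j|\leq R$ for large $j$. Choose a smooth, bounded, non-decreasing function $\phi$ with $\phi(x)=x$ on $[-R,R]$.

At a point, diagonalise $u_j$ in an orthonormal basis, with eigenvalues $\lambda_a$. Let $\phi[x,y]$ denote the difference quotient of $\phi$, and put
\[
\Psi_t(x)=(e^{tx}-1)/x,\qquad\Psi_t(0)=t .
\]
This is positive for $t>0$ and increases with $t$. For $\gamma_j=e^{-s_j}\d_0e^{s_j}$, the matrix entries satisfy
\[
(\gamma_j)_{ba}=\Psi_{t_j}(\lambda_a-\lambda_b)\,\overline{(\db u_j)_{ab}},\qquad(\db\phi(u_j))_{ab}=\phi[\lambda_a,\lambda_b]\,(\db u_j)_{ab}.
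\]
Pair \eqref{eq:change} with $\phi(u_j)$, which vanishes on $\d M_j$, and integrate by parts:
\begin{equation}\label{eq:energy}
\int_{M_j}v\sum_{a,b}\Psi_{t_j}(\lambda_a-\lambda_b)\,\phi[\lambda_a,\lambda_b]\,|(\db u_j)_{ab}|^2=-\int_{M}\tr\big(K^0\phi(u_j)\big).
\end{equation}
The right side is bounded, because $\phi$ is bounded and $K^0\in L^1$. The integrand on the left is non-negative, and on a fixed $M_i$ we have $\phi[\lambda_a,\lambda_b]=1$ for large $j$. As $\Psi_{t_j}\geq\Psi_1$ for large $j$, the $u_j$ are bounded in $W^{1,2}_{\rm loc}$.

Pass to a subsequence converging weakly in $W^{1,2}_{\rm loc}$, strongly in $L^2_{\rm loc}$ and almost everywhere. The limit $u$ is invariant, self-adjoint and trace-free, and $|u|\leq R$. It is non-zero by the second estimate of Lemma \ref{lem:bounds}. By dominated convergence, the right side of \eqref{eq:energy} tends to $-\int\tr(K^0u)$.

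Fix $t$ and $i$. For large $j$, the left side of \eqref{eq:energy} is at least $\int_{M_i}v\,|\Psi_t^{1/2}(\operatorname{ad}u_j)\,\db u_j|^2$. The operators $\Psi_t^{1/2}(\operatorname{ad}u_j)$ converge boundedly almost everywhere on $M_i$, so weak lower semicontinuity applies. With $\lambda_a$ now denoting the eigenvalues of $u$, we get
\[
\int_{M_i}v\sum_{a,b}\Psi_t(\lambda_a-\lambda_b)\,|(\db u)_{ab}|^2\leq-\int_M\tr(K^0u).
\]
Let $t$ and $i$ tend to infinity. The function $\Psi_t(x)$ increases to $\infty$ for $x\geq0$, and to $1/|x|$ for $x<0$. Hence $(\db u)_{ab}=0$ almost everywhere when $\lambda_a\geq\lambda_b$, and
\begin{equation}\label{eq:limit}
\int_Mv\sum_{\lambda_a<\lambda_b}\frac{|(\db u)_{ab}|^2}{\lambda_b-\lambda_a}\leq-\int_M\tr(K^0u).
\end{equation}

In particular $\db\tr(u^k)=0$ for all $k$. These functions are real, so the eigenvalues of $u$ are constant. Let $\nu_1<\dots<\nu_m$ be the distinct ones; $m\geq2$ because $u$ is non-zero and trace-free. For $k<m$, let $\pi_k$ be the projection onto the first $k$ eigenspaces. It is a polynomial in $u$, so it lies in $W^{1,2}_{\rm loc}$, and
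\[
(\db\pi_k)_{ab}=-\frac{(\db u)_{ab}}{\lambda_b-\lambda_a}\ \text{ if }\lambda_a\leq\nu_k<\lambda_b,\qquad(\db\pi_k)_{ab}=0\ \text{ otherwise}.
\]
Thus $(\Id-\pi_k)\db\pi_k=0$, and $\pi_k$ defines a saturated subsheaf $\F_k$ with $0<\rk\F_k<r$.

The left side of \eqref{eq:limit} equals $\sum_k(\nu_{k+1}-\nu_k)\int v|\db\pi_k|^2$. Also $u=\nu_m\Id-\sum_k(\nu_{k+1}-\nu_k)\pi_k$ and $\tr K^0=0$. By \eqref{eq:GC}, the inequality \eqref{eq:limit} becomes
\[
\sum_k(\nu_{k+1}-\nu_k)\,\rk(\F_k)\big(\mu_v(\F_k)-\mu_v(E)\big)\geq0 .
\]
So some $\F_k$ violates stability.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
One implication is Proposition \ref{prop:necessary}. For the other, let $\F_1,\dots,\F_m$ be as in Definition \ref{def:stable}. Let $Z$ be the analytic set where some $\F_i$ is not a subbundle or $\bigoplus\F_i\to E$ is not an isomorphism. On $M\setminus Z$ put $h_1=\bigoplus h_0|_{\F_i}$ and $a=\log\det(h_0^{-1}h_1)$. Hadamard's inequality gives $a\geq0$. The function
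\[
\Delta_va=\sum_i\tr K(h_0|_{\F_i})-\tr K(h_0)
\]
is integrable, and its integral vanishes because the slopes are equal. By Lemma \ref{lem:stokes}(2), $a$ is small on $M\setminus Z$.

Suppose $Z$ contains a divisor. Near a general point of it we may write $Z=\{z_1=0\}$, and then $a\geq-\log|z_1|^2-C$. For large $k$, the cut-off $\chi_k$ of $a$ vanishes where $|z_1|<C^{-1}e^{-k/2}$ and equals $1$ where $|z_1|=\epsilon$, for a fixed $\epsilon>0$. The Cauchy--Schwarz inequality along the rays of the $z_1$-discs gives $\D(\chi_k)\geq1/(Ck)$, a contradiction. So $Z$ has codimension at least two. As the $\F_i$ are reflexive, $E=\bigoplus\F_i$ on all of $M$.

Now $a$ is smooth on $M$, and it is small on $M$ by Lemma \ref{lem:stokes}(2). Since $h_0\leq m\,h_1$, we have $d(h_0,h_1)\leq C(1+a)$, so $h_1$ is tame. The endomorphism $K(h_0|_{\F_i})$ differs from $\pi_iK(h_0)\pi_i$ by a term of norm at most $v|\db\pi_i|^2$, so it is integrable. Apply Theorem \ref{thm:exist} to each $(\F_i,h_0|_{\F_i})$ and take the direct sum.
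\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:A} and \ref{lem:B}, $M$ is parabolic and of finite volume, and $K(h_0)$ is integrable. Apply Theorems \ref{thm:parabolic} and \ref{thm:unique} with $w$ constant. Proposition \ref{prop:extend} identifies the stability conditions on $M$ and on $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
Choose an equivariant projective resolution $p:X\to Y$, isomorphic over $U$, such that $E=p^*\E/\mathrm{torsion}$ is locally free. Tameness is understood with respect to a smooth metric on $E$; passing to a common resolution shows that it does not depend on $p$. The moment map of $\omega$ is $\mu_Y^\xi+d^c\varphi(\xi)$, where $\mu_Y$ is that of $\omega_Y$. We are in situation (A), with $\theta=p^*\omega_Y$ and a bounded potential.

Saturated subsheaves of $\E$ and of $E$ correspond bijectively. By Proposition \ref{prop:type} and Lemma \ref{lem:divisor}, the degree of $\F\subset\E$ is $(c_1(L)_\T\cdot v([\theta+\mu_\theta]))$ with $L=(p^*\Lambda^{\rk\F}\F)^{**}$, which does not involve $\varphi$. By the same lemma, a prime divisor on a model has degree zero if it is contracted in $Y$, and positive degree otherwise. If $E$ is $v$-polystable, then on a suitable model the determinant of $\bigoplus\F_i\to E$ cuts out an effective divisor of degree zero. Hence $\bigoplus\F_i\to\E$ is an isomorphism in codimension one on $Y$, and so everywhere by reflexivity. Conversely, a direct sum decomposition of $\E$ as in the statement makes $E$ polystable. Apply Theorem \ref{thm:main}.
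\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:big}]
The currents exist by Lemma \ref{lem:big}, and Theorem \ref{thm:main} applies to them. Any two have potentials differing by a bounded function, so they give the same weighted slopes by Proposition \ref{prop:type}.

It remains to identify the slope when $v=1$. The pull-back of $\omega$ to a model has minimal singularities \cite{BEGZ}, so $(n-1)!\deg L=c_1(L)\cdot\langle(p^*\alpha)^{n-1}\rangle$. For a big class $\beta$ one has
\[
\tfrac{d}{dt}\big|_{t=0}\vol(\beta+t\gamma)=n\,\gamma\cdot\langle\beta^{n-1}\rangle .
\]
This is due to Witt Nystr\"om \cite{WN19} on projective manifolds, and is proved for all compact K\"ahler manifolds in Tosatti's recent preprint \cite{Tos26}. It is used only here. If $Z$ is an exceptional divisor, then $\vol(p^*\alpha+tZ)$ is constant for $t\geq0$, so $Z$ has degree zero. Since $\det\F'$ and $p^*\det\F$ differ by exceptional divisors, $(n-1)!\deg\F=c_1(\F)\cdot\langle\alpha^{n-1}\rangle$.
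\end{proof}

\end{document}
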